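\documentclass[a4paper,oneside,12pt]{amsart}

\title{The index of mesoscopic Wilson--Dirac operators: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 58J20; Secondary 58J30, 81T25}
\keywords{Dirac operator, index, spectral flow, Wilson term, spectral gap}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{maintheorem}{Main Theorem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}
\DeclarePairedDelimiterX{\ip}[2]{\langle}{\rangle}{#1,#2}
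\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\sflow}{sf}
\DeclareMathOperator{\inj}{inj}
\DeclareMathOperator{\re}{Re}
\newcommand{\Da}{\mathcal{D}_a}
\newcommand{\Wa}{\mathcal{W}_a}
\newcommand{\WD}{\mathcal{D}_a^{\mathit{WD}}}
\newcommand{\Sa}{\mathcal{S}_a}
\newcommand{\Ea}{\mathcal{E}_a}
\newcommand{\PT}[2]{\operatorname{P}_{#2 \gets #1}}
\newcommand{\aind}{a_{\mathrm{ind}}}

\begin{document}

\begin{abstract}
  Furuta and Matsuo proved that the index of a Dirac operator on a closed Riemannian manifold is the spectral flow of the massive mesoscopic Wilson--Dirac operator at every sufficiently small scale $a$.
  We give a short direct proof of their theorem.
  The Wilson term defines a mollifier, and a duality argument with this mollifier shows that the spectral gap of the Dirac operator on the orthogonal complement of its kernel persists at the scale $a$.
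  The spectral flow is then computed on the kernel.
  The proof needs no Fourier analysis, localisation, mesoscopic compactness theorem or spectral flow of unbounded operators.
  It also applies to all mass intervals $[-M,M]$ with $Ca < M < (Ca)^{-1}$.
\end{abstract}
\maketitle

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

In this paper, we give a short proof of the index theorem of Furuta and Matsuo~\cite{FM} for mesoscopic Wilson--Dirac operators.
These are bounded operators, obtained from a Dirac operator by replacing derivatives with averaged difference quotients at a small length scale $a$.
They play the role of the Wilson--Dirac operator of lattice gauge theory on manifolds that carry no regular lattice.

We first recall the operators.
Let $D$ be the Dirac operator of a graded Clifford module bundle $E$ over a closed Riemannian $n$-manifold $X$.
We write $\gamma$ for the grading, $\rho$ for the Clifford multiplication, and $\PT{y}{x}$ for the parallel transport along the shortest geodesic from $y$ to $x$.
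The mesoscopic Dirac operator and the mesoscopic Wilson term are
\begin{align}
  (\Da\Phi)(x) &= \int_{TX_x} \rho\Bigl(\frac{v}{\abs{v}}\Bigr) \frac{\PT{\exp_x v}{x}\Phi(\exp_x v) - \Phi(x)}{\abs{v}}\, \frac{\beta^D(\abs{v}/a)}{C_D} \,\frac{dv}{a^n}, \label{eq: def D} \\
  (\Wa\Phi)(x) &= \int_{TX_x} \frac{\Phi(x) - \PT{\exp_x v}{x}\Phi(\exp_x v)}{\abs{v}}\, \frac{\beta^W(\abs{v}/a)}{C_W} \,\frac{dv}{a^n}. \label{eq: def W}
\end{align}
The cut-off functions $\beta^D$ and $\beta^W$ are arbitrary non-zero, non-negative smooth functions with compact support in $(0,1)$, the constant $C_W > 0$ is arbitrary, and $C_D = n^{-1}\int_{\R^n} \beta^D(\abs{u})\,du$.
The \emph{mesoscopic Wilson--Dirac operator} is
\[
  \WD = \Da + \Wa\gamma .
\]

\begin{maintheorem}[Theorem~\ref{theorem: main}]
  There is a constant $\aind > 0$, depending only on the data above, with the following property.
  If $M > 0$ and $0 < a < \aind \min\{M, M^{-1}\}$, then $\WD + m\gamma$ is a bounded self-adjoint Fredholm operator on $L^2(X,E)$ for every $m \in [-M,M]$, it is invertible for $m = \pm M$, and
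  \[
    \sflow\bigl(\{\WD + m\gamma\}_{m \in [-M,M]}\bigr) = \ind D .
  \]
\end{maintheorem}

The case $M = 1$ is the main theorem of~\cite{FM}.
Other fixed values of $M$ are treated in \cite[Remark~8.3]{FM}, with a threshold whose dependence on $M$ is not specified.
The form of the threshold above comes out of our proof with no additional work.

The proof in~\cite{FM}, which is the only earlier one known to us, has three stages.
An elliptic estimate uniform in $a$ is proved on flat tori by Fourier analysis and is transferred to $X$ by freezing coefficients.
A Rellich-type theorem then provides convergent subsequences as $a \to 0$.
Finally, these subsequences are used to show that an unbounded operator coupling $D$ with $\WD$ is invertible, which identifies two classes in relative $K^1$-theory.

We replace these three stages by one duality argument.
Let $\Phi$ be a unit section orthogonal to $\Ker D$, and suppose that $(\WD + m\gamma)\Phi$ is small, where $\abs{m} \le 1$ for simplicity.
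Pairing with $\gamma\Phi$ eliminates $\Da$ and shows that $\ip{\Wa\Phi}{\Phi} = O(1)$.
Up to a constant factor, $\Wa$ equals $a^{-1}(\id - \Sa)$ for a mollifier $\Sa$.
From this we obtain
\[
  \ip{\Sa\Phi}{\Phi} = 1 - O(a), \qquad \norm{\nabla\Sa\Phi} = O(a^{-1/2}).
\]
The second bound is not uniform in $a$, but it does not need to be.
Solve $(D + m\gamma)\Psi = \Sa\Phi$ modulo $\Ker D$.
Then $\norm{\nabla^2\Psi} = O(a^{-1/2})$, and Taylor's formula gives
\[
  \norm{(\WD - D)\Psi} \le Ca\norm{\nabla^2\Psi} = O(a^{1/2}).
\]
Hence, $\ip{\Psi}{(\WD + m\gamma)\Phi} = 1 - O(a^{1/2})$.
As $\norm{\Psi} = O(1)$, the section $(\WD + m\gamma)\Phi$ cannot be small.
Thus, up to a finite-rank error of norm $O(a)$, the family $\WD + m\gamma$ is the direct sum of an invertible family and the family $m\gamma$ on $\Ker D$, and the theorem follows.

From outside this paper we use only classical elliptic theory for $D$, Liouville's theorem on the geodesic flow, and the basic properties of spectral flow for bounded operators.
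No result of~\cite{FM} is assumed.
We do not reprove the uniform elliptic estimate or the compactness theorem of~\cite{FM}, which have other uses, such as norm-resolvent convergence.

We next indicate the sources of the ideas.
The self-adjointness of the operators, the formula for $\ip{\Wa\Phi}{\Phi}$, and the Taylor expansion, with a supremum norm in place of our $L^2$ norm, are found in \cite[Section~2]{FM}.
Burago, Ivanov and Kurylev \cite[Sections~3 and~5]{BIK} used Liouville's theorem to estimate differences in $L^2$, and bounded the gradient of a mollified function by a nonlocal energy; see~\cite{BIKL} for the extension of their work to vector bundles.
A gradient bound of the same kind for shells appears in the proof of \cite[Proposition~5.5]{FM}.
Our Proposition~\ref{proposition: mollifier} is a covariant version of these bounds.
Testing against a solution of the continuum equation is the Aubin--Nitsche method of finite element theory, which Schatz~\cite{Schatz} used to prove the stability of indefinite problems.
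What we add is the observation that the weak bound supplied by the Wilson term is already sufficient for this method.

Two further ingredients have precedents in lattice gauge theory.
Pairing with $\gamma\Phi$ is the usual way to show that zero modes occur for only one sign of the mass; see, for example, \cite[Section~2]{Narayanan}.
A perturbative description of the crossings as continuum zero modes shifted by $O(a)$ is given by Hern\'andez~\cite[Section~2]{Hernandez}.
For rigorous lattice index theorems on flat tori, we refer to Adams~\cite{Adams}, Yamashita~\cite{Yamashita}, Kubota~\cite{Kubota}, and Aoki, Fukaya, Furuta, Matsuo, Onogi and Yamaguchi~\cite{AFFMOY}.
Kubota treats both constant masses and masses of order $a^{-1}$, and the coupled operator of~\cite{FM} originates in~\cite{AFFMOY}.

Section~\ref{section: operators} proves that $\WD$ is self-adjoint and compares it with $D$.
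Section~\ref{section: mollifier} estimates the mollifier $\Sa$.
Section~\ref{section: gap} contains the duality argument, and Section~\ref{section: index} computes the spectral flow.

\section{Mesoscopic Wilson--Dirac operators}\label{section: operators}

In this section, we write the mesoscopic operators as integrals over the unit ball bundle.
Their basic properties then follow from Liouville's theorem.

\subsection{Notation}

Let $(X,g)$ be a closed Riemannian manifold of dimension $n \ge 1$, with distance $d_g$, measure $d\mu$, and injectivity radius $\inj(X)$.
Let $E$ be a non-zero Hermitian vector bundle over $X$ with a self-adjoint involution $\gamma$ and a homomorphism $\rho \colon TX \to \End(E)$ such that
\[
  \rho(v)^2 = -\abs{v}^2, \qquad \rho(v)^* = -\rho(v), \qquad \gamma\rho(v) = -\rho(v)\gamma .
\]
Let $\nabla$ be a Hermitian connection on $E$ for which $\rho$ and $\gamma$ are parallel.
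In a local orthonormal frame, $D = \sum_j \rho(e_j)\nabla_{e_j}$.
It anti-commutes with $\gamma$, and its index is $\ind D := \tr(\gamma|_N)$, where $N := \Ker D$.

We always assume that $0 < a < \inj(X)/10$.
The symbol $\norm{\cdot}$ stands for the $L^2$ norm or the operator norm, and $\abs{\cdot}$ for a pointwise norm.
Constants denoted by $C$, $C_0$, $C_1$ are positive and depend only on the geometric data, the cut-off functions and $C_W$.
In particular, they are independent of $a$, of the mass $m$, and of the sections involved.

We use the following classical facts \cite[Chapter~III, \S5]{LM}.
The operator $D$ is self-adjoint with domain $L^2_1(X,E)$ and has discrete spectrum.
If $m \in \R$ and $(D + m\gamma)\Psi$ is smooth, then $\Psi$ is smooth.
In particular, $N$ is a finite-dimensional space of smooth sections.
Finally, every smooth section $\Psi$ satisfies
\begin{equation}\label{eq: elliptic}
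  \norm{\nabla^2\Psi} \le C\bigl(\norm{D^2\Psi} + \norm{\Psi}\bigr).
\end{equation}

\subsection{The operators and the geodesic flow}

Let $B := \{(x,u) \in TX \mid \abs{u} < 1\}$, with the measure $d\nu := du\,d\mu(x)$.
For $(x,u) \in B$ and a section $\Phi$, we set
\[
  y := \exp_x(au), \qquad \delta\Phi(x,u) := \PT{y}{x}\Phi(y) - \Phi(x).
\]
Define smooth functions with compact support in $(0,1)$ by
\[
  b(r) := \frac{\beta^D(r)}{C_D\, r^2}, \qquad w(r) := \frac{\beta^W(r)}{C_W\, r}.
\]
The substitution $v = au$ turns \eqref{eq: def D} and \eqref{eq: def W} into
\begin{equation}\label{eq: rescaled}
  \begin{aligned}
    (\Da\Phi)(x) &= \frac{1}{a}\int_{TX_x} b(\abs{u})\,\rho(u)\,\delta\Phi(x,u)\,du, \\
    (\Wa\Phi)(x) &= -\frac{1}{a}\int_{TX_x} w(\abs{u})\,\delta\Phi(x,u)\,du .
  \end{aligned}
\end{equation}

The geodesic flow preserves $\abs{u}$, and it preserves $\nu$ by Liouville's theorem.
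Hence,
\begin{equation}\label{eq: Liouville}
  \int_B f(\abs{u})\, h(\exp_x(tu)) \,d\nu = \int_{\{u \in \R^n \mid \abs{u} < 1\}} f(\abs{u})\,du \int_X h \,d\mu
\end{equation}
for all $t \in \R$ and all non-negative measurable functions $f$ and $h$.

\begin{proposition}\label{proposition: self-adjoint}
  The operators $\Da$ and $\Wa$ extend to bounded self-adjoint operators on $L^2(X,E)$.
  They satisfy $\Da\gamma = -\gamma\Da$, $\Wa\gamma = \gamma\Wa$, and
  \begin{equation}\label{eq: Wilson form}
    \ip{\Wa\Phi}{\Psi} = \frac{1}{2a}\int_B w(\abs{u})\,\ip{\delta\Phi}{\delta\Psi}\,d\nu .
  \end{equation}
  In particular, $\WD$ is bounded and self-adjoint.
\end{proposition}
\begin{proof}
  By \eqref{eq: Liouville}, we have $\int_B \abs{\delta\Phi}^2\,d\nu \le C\norm{\Phi}^2$.
  Thus, both operators are bounded by \eqref{eq: rescaled} and the Cauchy--Schwarz inequality.
  The relations with $\gamma$ hold because $\gamma$ commutes with $\delta$ and anti-commutes with $\rho(u)$.

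  Consider the reversal $(x,u) \mapsto (y,u')$, where $-u'$ is the velocity of $t \mapsto \exp_x(tu)$ at $t = a$.
  It is the geodesic flow for time $a$ followed by a change of sign in the fibres, and so it preserves $\nu$ and $\abs{u}$.
  We have $\exp_y(au') = x$, and $\PT{y}{x}\rho(u') = -\rho(u)\PT{y}{x}$ because $\rho$ is parallel.

  The term $-\Phi(x)$ of $\delta\Phi$ does not contribute to $\Da\Phi$, since $\rho(u)$ is odd in $u$.
  Applying the reversal, we therefore obtain
  \begin{align*}
    a\ip{\Da\Phi}{\Psi}
    &= \int_B b(\abs{u})\,\ip{\rho(u)\PT{y}{x}\Phi(y)}{\Psi(x)}\,d\nu \\
    &= \int_B b(\abs{u})\,\ip{\rho(u')\PT{x}{y}\Phi(x)}{\Psi(y)}\,d\nu \\
    &= \int_B b(\abs{u})\,\ip{\Phi(x)}{\rho(u)\PT{y}{x}\Psi(y)}\,d\nu = a\ip{\Phi}{\Da\Psi}.
  \end{align*}
  For the Wilson term, the reversal gives
  \[
    a\ip{\Wa\Phi}{\Psi} = -\int_B w(\abs{u})\,\ip{\delta\Phi}{\Psi(x)}\,d\nu = \int_B w(\abs{u})\,\ip{\delta\Phi}{\PT{y}{x}\Psi(y)}\,d\nu .
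  \]
  Taking the mean of the last two expressions proves \eqref{eq: Wilson form}, which shows that $\Wa$ is self-adjoint.
\end{proof}

\subsection{Comparison with the continuum Dirac operator}

\begin{proposition}\label{proposition: Taylor}
  For every $\Psi \in C^\infty(X,E)$, we have
  \[
    \norm{(\WD - D)\Psi} \le Ca\norm{\nabla^2\Psi}.
  \]
\end{proposition}
\begin{proof}
  Write $\delta\Psi(x,u) = a\nabla_u\Psi + R(x,u)$.
  The $E_x$-valued function
  \[
    F(t) := \PT{\exp_x(tu)}{x}\Psi(\exp_x(tu))
  \]
  satisfies $F'(0) = \nabla_u\Psi$ and $\abs{F''(t)} \le \abs{\nabla^2\Psi}(\exp_x(tu))$.
  Since $R = \int_0^a (a-t)F''(t)\,dt$, the Cauchy--Schwarz inequality and \eqref{eq: Liouville} give
  \begin{equation}\label{eq: remainder}
    \int_B \abs{R}^2\,d\nu \le a^3\int_0^a\!\!\int_B \abs{\nabla^2\Psi}^2(\exp_x(tu))\,d\nu\,dt \le Ca^4\norm{\nabla^2\Psi}^2 .
  \end{equation}
  In orthonormal coordinates on $TX_x$, rotational invariance and the choice of $C_D$ give
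  \[
    \int_{TX_x} b(\abs{u})\,u_iu_j\,du = \delta_{ij}, \qquad \int_{TX_x} w(\abs{u})\,u_j\,du = 0 .
  \]
  Hence, in \eqref{eq: rescaled}, the term $a\nabla_u\Psi$ contributes $D\Psi$ to $\Da\Psi$ and nothing to $\Wa\Psi$.
  Thus,
  \[
    \bigl((\WD - D)\Psi\bigr)(x) = \frac{1}{a}\int_{TX_x} \bigl(b(\abs{u})\rho(u) - w(\abs{u})\gamma\bigr)R(x,u)\,du ,
  \]
  and the claim follows from the Cauchy--Schwarz inequality and \eqref{eq: remainder}.
\end{proof}

\section{The Wilson term as a mollifier}\label{section: mollifier}

In this section, we extract a mollifier from the Wilson term and estimate its derivative.
Set $m_W := \int_{\R^n} w(\abs{u})\,du > 0$ and
\begin{equation}\label{eq: def S}
  \Sa := \id - \frac{a}{m_W}\Wa, \qquad \Ea(\Phi) := \frac{a}{m_W}\ip{\Wa\Phi}{\Phi} = \norm{\Phi}^2 - \ip{\Sa\Phi}{\Phi}.
\end{equation}
By \eqref{eq: Wilson form}, the energy $\Ea(\Phi)$ is non-negative.

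\begin{proposition}\label{proposition: mollifier}
  For every $\Phi \in C^\infty(X,E)$, the section $\Sa\Phi$ is smooth, and
  \[
    \norm{\Sa\Phi} \le \norm{\Phi}, \qquad a\norm{\nabla\Sa\Phi} \le C\bigl(\Ea(\Phi)^{1/2} + a\norm{\Phi}\bigr).
  \]
\end{proposition}
\begin{proof}
  Let $J(x,y) > 0$ be the Jacobian of $\exp_x$ at $\exp_x^{-1}(y)$.
  Both $J(x,y)$ and $\PT{y}{x}$ are smooth on $\{d_g(x,y) < \inj(X)\}$.
  Hence, $J$, $J^{-1}$, $d_xJ$ and $\nabla_x\PT{y}{x}$ are bounded on the compact set $\{d_g(x,y) \le \inj(X)/10\}$.
  Define a smooth function $k \ge 0$ on $X \times X$ by
  \[
    k(x,y) := \frac{w(d_g(x,y)/a)}{m_W\,a^nJ(x,y)}
  \]
  for $d_g(x,y) < a$, and by zero elsewhere.
  Under $y = \exp_x(au)$, we have $k(x,y)\,d\mu(y) = m_W^{-1}w(\abs{u})\,du$, which is a probability measure.
  Thus, \eqref{eq: rescaled}, \eqref{eq: Liouville} and \eqref{eq: Wilson form} give, respectively,
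  \begin{align}
    (\Sa\Phi)(x) &= \int_X k(x,y)\,\PT{y}{x}\Phi(y)\,d\mu(y), \label{eq: S kernel} \\
    \norm{\Phi}^2 &= \iint k(x,y)\,\abs{\Phi(y)}^2\,d\mu(y)\,d\mu(x), \label{eq: mass} \\
    2\Ea(\Phi) &= \iint k(x,y)\,\abs{\PT{y}{x}\Phi(y) - \Phi(x)}^2\,d\mu(y)\,d\mu(x). \label{eq: energy}
  \end{align}
  By \eqref{eq: S kernel}, the section $\Sa\Phi$ is smooth.
  By Jensen's inequality and \eqref{eq: mass}, we have $\norm{\Sa\Phi} \le \norm{\Phi}$.

  We next estimate $d_xk$.
  Extend $w$ by zero to $\R$, and set $L := \sup\abs{w''}$.
  For all $r, s \in \R$, we have $0 \le w(r+s) \le w(r) + sw'(r) + Ls^2/2$.
  The choice $s = -w'(r)/L$ gives Glaeser's inequality $(w')^2 \le 2Lw$.
  Since $\abs{d_xd_g} = 1$ on the support of $k$, it follows that, with $r = d_g(x,y)/a$,
  \begin{equation}\label{eq: dk}
    \abs{d_xk}^2 \le Ca^{-2n}\bigl(a^{-2}w'(r)^2 + w(r)^2\bigr) \le Ca^{-2n-2}w(r) \le Ca^{-n-2}k .
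  \end{equation}

  Differentiating $\int_X k\,d\mu(y) = 1$, we have $\int_X d_xk\,d\mu(y) = 0$.
  Hence, \eqref{eq: S kernel} gives
  \[
    (\nabla\Sa\Phi)(x) = \int_X d_xk \otimes \bigl(\PT{y}{x}\Phi(y) - \Phi(x)\bigr)\,d\mu(y) + \int_X k\,(\nabla_x\PT{y}{x})\Phi(y)\,d\mu(y).
  \]
  The first integrand is supported in the ball of radius $a$ around $x$, whose volume is at most $Ca^n$.
  We apply the Cauchy--Schwarz inequality and \eqref{eq: dk} to the first integral, and Jensen's inequality to the second.
  This yields
  \[
    \abs{(\nabla\Sa\Phi)(x)}^2 \le \frac{C}{a^2}\int_X k\,\abs{\PT{y}{x}\Phi(y) - \Phi(x)}^2\,d\mu(y) + C\int_X k\,\abs{\Phi(y)}^2\,d\mu(y).
  \]
  Integrating over $x$ and using \eqref{eq: mass} and \eqref{eq: energy}, we obtain the second estimate.
\end{proof}

\section{The spectral gap}\label{section: gap}

In this section, we show that $\WD + m\gamma$ inherits the gap of $D + m\gamma$ on $N^\perp$.
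Let $Q$ be the orthogonal projection of $L^2(X,E)$ onto $N^\perp$.
It commutes with $\gamma$ and maps smooth sections to smooth sections.
Let $\lambda$ be the smallest positive eigenvalue of $\abs{D}$, and set
\[
  \lambda_m := \sqrt{\lambda^2 + m^2}
\]
for $m \in \R$.

\subsection{The continuum equation}

\begin{lemma}\label{lemma: dual}
  Let $m \in \R$, and let $\Theta$ be a smooth section.
  Then, there is a smooth section $\Psi \in N^\perp$ such that
  \[
    (D + m\gamma)\Psi = Q\Theta, \qquad \norm{\Psi} \le \lambda_m^{-1}\norm{\Theta}, \qquad \norm{\nabla^2\Psi} \le C\norm{\nabla\Theta}.
  \]
\end{lemma}
\begin{proof}
  As $D\gamma = -\gamma D$, every $\Xi \in L^2_1(X,E)$ satisfies
  \begin{equation}\label{eq: Pythagoras}
    \norm{(D \pm m\gamma)\Xi}^2 = \norm{D\Xi}^2 + m^2\norm{\Xi}^2 .
  \end{equation}
  Hence, $D + m\gamma$ restricts to a self-adjoint operator on $N^\perp$ with an inverse of norm at most $\lambda_m^{-1}$.
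  Let $\Psi$ be the image of $Q\Theta$ under this inverse.
  It is smooth by elliptic regularity.
  Applying $D$ to the equation, we have $(D - m\gamma)D\Psi = D\Theta$.
  Thus, \eqref{eq: Pythagoras} with $\Xi = D\Psi$ gives $\norm{D^2\Psi} \le \norm{D\Theta} \le C\norm{\nabla\Theta}$.
  Since $\Psi \in N^\perp$, we also have $\norm{\Psi} \le \lambda^{-2}\norm{D^2\Psi}$.
  The last estimate now follows from \eqref{eq: elliptic}.
\end{proof}

\subsection{The duality argument}

We consider the bounded self-adjoint operator
\[
  T_{a,m} := Q(\WD + m\gamma)|_{N^\perp} \colon N^\perp \to N^\perp .
\]

\begin{theorem}\label{theorem: gap}
  There exists $\epsilon > 0$ such that, whenever $a\lambda_m \le \epsilon$, we have
  \[
    \norm{T_{a,m}\Phi} \ge \frac{\lambda_m}{2}\norm{\Phi}
  \]
  for every $\Phi \in N^\perp$.
  In particular, $T_{a,m}$ is then invertible.
\end{theorem}
\begin{proof}
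  Suppose that $a\lambda_m \le 1$ and that the inequality fails.
  Since smooth sections are dense in $N^\perp$, there is a smooth $\Phi \in N^\perp$ with $\norm{\Phi} = 1$ and $\norm{T_{a,m}\Phi} < \lambda_m/2$.

  We first test $T_{a,m}\Phi$ against $\gamma\Phi \in N^\perp$.
  By Proposition~\ref{proposition: self-adjoint}, the operator $\gamma\Da$ is skew-adjoint and $\gamma\Wa\gamma = \Wa$.
  Hence,
  \[
    \re\ip{T_{a,m}\Phi}{\gamma\Phi} = \re\ip{(\gamma\Da + \Wa + m)\Phi}{\Phi} = \ip{\Wa\Phi}{\Phi} + m .
  \]
  Thus, we have
  \begin{equation}\label{eq: small energy}
    \Ea(\Phi) \le \frac{a}{m_W}\Bigl(\frac{\lambda_m}{2} + \abs{m}\Bigr) \le \frac{2a\lambda_m}{m_W}.
  \end{equation}

  We next test $T_{a,m}\Phi$ against the section $\Psi \in N^\perp$ given by Lemma~\ref{lemma: dual} for $\Theta = \Sa\Phi$.
  By Propositions~\ref{proposition: Taylor} and~\ref{proposition: mollifier}, it satisfies $\norm{\Psi} \le \lambda_m^{-1}$ and
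  \[
    \norm{(\WD - D)\Psi} \le Ca\norm{\nabla^2\Psi} \le Ca\norm{\nabla\Sa\Phi} \le C\bigl(\Ea(\Phi)^{1/2} + a\bigr).
  \]
  Since $\Phi, \Psi \in N^\perp$ and $\WD$ is self-adjoint, \eqref{eq: def S} gives
  \begin{align*}
    1 - \Ea(\Phi) = \ip{Q\Sa\Phi}{\Phi} &= \ip{(D + m\gamma)\Psi}{\Phi} \\
    &= \ip{\Psi}{T_{a,m}\Phi} - \ip{(\WD - D)\Psi}{\Phi} \\
    &\le \frac{1}{2} + C\bigl(\Ea(\Phi)^{1/2} + a\bigr).
  \end{align*}
  By \eqref{eq: small energy}, $a \le a\lambda_m/\lambda$, and $a\lambda_m \le 1$, we conclude that
  \[
    \frac{1}{2} \le C_0(a\lambda_m)^{1/2}.
  \]
  This is impossible when $a\lambda_m \le \epsilon := \min\{1, (3C_0)^{-2}\}$, which proves the inequality.
  It shows that $T_{a,m}$ is injective with closed range.
  Being self-adjoint, $T_{a,m}$ is invertible.
\end{proof}

\section{Index of mesoscopic Wilson--Dirac operators}\label{section: index}

In this section, we deduce the main theorem from Theorem~\ref{theorem: gap}.

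\subsection{Spectral flow}

We call a family $\{A_m\}_{m \in [-M,M]}$ \emph{admissible} if it is a norm-continuous path of bounded self-adjoint Fredholm operators on a Hilbert space and $A_{\pm M}$ are invertible.
Its spectral flow is the net number of eigenvalues that cross zero upwards.
We use the following standard properties; see~\cite{Phillips} and~\cite{Lesch}.
\begin{enumerate}
  \item Spectral flow is invariant under norm-continuous homotopies of admissible families.
  \item It is additive under direct sums, and it vanishes for families of invertible operators.
  \item The families $m \mapsto m$ and $m \mapsto -m$ on $\C$ have spectral flow $1$ and $-1$, respectively.
\end{enumerate}
In~\cite{FM}, the definition is applied to $A_m(1 + A_m^2)^{-1/2}$.
This gives the same integer, because $s \mapsto s(1+s^2)^{-1/2}$ is odd and strictly increasing.

\subsection{The main theorem}

\begin{theorem}\label{theorem: main}
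  There exists $\aind > 0$ such that, for all $M > 0$ and $0 < a < \aind\min\{M, M^{-1}\}$, the family $\{\WD + m\gamma\}_{m \in [-M,M]}$ is admissible and its spectral flow is $\ind D$.
\end{theorem}
\begin{proof}
  Let $\Pi := \id - Q$ be the projection onto $N$, and set
  \[
    K_a := \WD - Q\WD Q = \WD\Pi + \Pi\WD Q .
  \]
  This is a self-adjoint operator of finite rank.
  For $\Psi \in N$, Proposition~\ref{proposition: Taylor} and \eqref{eq: elliptic} give $\norm{\WD\Psi} \le Ca\norm{\Psi}$.
  Since $\Pi\WD$ is the adjoint of $\WD\Pi$, we have
  \[
    \norm{K_a} \le 2\norm{\WD\Pi} \le C_1a .
  \]
  With $\epsilon$ as in Theorem~\ref{theorem: gap}, set
  \[
    \aind := \min\Bigl\{\frac{\inj(X)}{10}, \frac{\epsilon}{\lambda + 1}, \frac{1}{2C_1}\Bigr\},
  \]
  and let $0 < a < \aind\min\{M, M^{-1}\}$.
  Then, $a < \aind$ and $\norm{K_a} < M/2$.
  Moreover, $a\lambda_m \le a\lambda + aM \le \epsilon$ for $\abs{m} \le M$, so that Theorem~\ref{theorem: gap} applies to all these masses.

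  For $(m,t) \in [-M,M] \times [0,1]$, consider the bounded self-adjoint operator
  \[
    A_{m,t} := \bigl(m\gamma|_N \oplus T_{a,m}\bigr) + tK_a
  \]
  on $L^2(X,E) = N \oplus N^\perp$.
  It is norm-continuous in $(m,t)$, and
  \[
    A_{m,1} = Q\WD Q + m\gamma + K_a = \WD + m\gamma .
  \]
  Each $A_{m,t}$ differs from the invertible operator $\id_N \oplus T_{a,m}$ by an operator of finite rank, and hence is Fredholm.
  Since $\lambda_{\pm M} \ge M$, Theorem~\ref{theorem: gap} gives
  \[
    \norm{A_{\pm M,t}\Phi} \ge \Bigl(\frac{M}{2} - \norm{K_a}\Bigr)\norm{\Phi}
  \]
  for every $\Phi \in L^2(X,E)$.
  Hence, the self-adjoint operators $A_{\pm M,t}$ are invertible.
  Thus, $\{A_{m,t}\}_m$ is admissible for every $t \in [0,1]$.
  By properties (1)--(3), we obtain
  \[
    \sflow\bigl(\{\WD + m\gamma\}_m\bigr) = \sflow\bigl(\{m\gamma|_N\}_m\bigr) + \sflow\bigl(\{T_{a,m}\}_m\bigr) = \tr(\gamma|_N) + 0 = \ind D . \qedhere
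  \]
\end{proof}

\begin{remark}
  The order $a^{-1}$ of the upper bound on $M$ cannot be improved.
  Indeed, as observed in \cite[Section~2.5]{FM}, the operator $\WD + m\gamma$ is compact at $m = -m_W/a$.
  In our notation, it then equals $\Da - (m_W/a)\Sa\gamma$, which has a smooth integral kernel.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Adams}
D.~H. Adams,
\emph{On the continuum limit of fermionic topological charge in lattice gauge theory},
J. Math. Phys. \textbf{42} (2001), 5522--5533.

\bibitem{AFFMOY}
S.~Aoki, H.~Fukaya, M.~Furuta, S.~Matsuo, T.~Onogi and S.~Yamaguchi,
\emph{The index of lattice Dirac operators and $K$-theory},
arXiv:2407.17708.

\bibitem{BIK}
D.~Burago, S.~Ivanov and Y.~Kurylev,
\emph{A graph discretization of the Laplace--Beltrami operator},
J. Spectr. Theory \textbf{4} (2014), 675--714; arXiv:1301.2222.

\bibitem{BIKL}
D.~Burago, S.~Ivanov, Y.~Kurylev and J.~Lu,
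\emph{Approximations of the connection Laplacian spectra},
Math. Z. \textbf{301} (2022), 3185--3206; arXiv:2012.09997.

\bibitem{FM}
M.~Furuta and S.~Matsuo,
\emph{The index of mesoscopic Wilson--Dirac operators: I},
arXiv:2611.08266.

\bibitem{Hernandez}
P.~Hern\'andez,
\emph{On the index theorem for Wilson fermions},
arXiv:hep-lat/9801035.

\bibitem{Kubota}
Y.~Kubota,
\emph{The index theorem of lattice Wilson--Dirac operators via higher index theory},
Ann. Henri Poincar\'e \textbf{23} (2022), 1297--1319; arXiv:2009.03570.

\bibitem{LM}
H.~B. Lawson, Jr. and M.-L. Michelsohn,
\emph{Spin geometry},
Princeton Mathematical Series, vol.~38, Princeton University Press, 1989.

\bibitem{Lesch}
M.~Lesch,
\emph{The uniqueness of the spectral flow on spaces of unbounded self-adjoint Fredholm operators},
Contemp. Math. \textbf{366} (2005), 193--224.

\bibitem{Narayanan}
R.~Narayanan,
\emph{Spectrum of the Hermitian Wilson Dirac operator},
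arXiv:hep-lat/9810045.

\bibitem{Phillips}
J.~Phillips,
\emph{Self-adjoint Fredholm operators and spectral flow},
Canad. Math. Bull. \textbf{39} (1996), 460--467.

\bibitem{Schatz}
A.~H. Schatz,
\emph{An observation concerning Ritz--Galerkin methods with indefinite bilinear forms},
Math. Comp. \textbf{28} (1974), 959--962.

\bibitem{Yamashita}
M.~Yamashita,
\emph{A lattice version of the Atiyah--Singer index theorem},
Comm. Math. Phys. \textbf{385} (2021), 495--520; arXiv:2007.06239.

\end{thebibliography}

\end{document}
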